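# Characterisations of Description Logic TBoxes: Finite Interpretations and Optimal Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Piro characterised the TBoxes of $\mathcal{ALC}$, of its extensions up to $\mathcal{ALCQIO}$, and of $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$ as fragments of first order logic (FO). His proofs use compactness, so they do not apply to finite interpretations and give no bound on the TBox. We determine for each logic whether the characterisation holds in the finite, and how deep the TBox for a sentence of quantifier rank $q$ has to be.

The characterisation holds in the finite for all of these logics except $\mathcal{ALCQIO}$, where it fails. The optimal depth is exactly $2^q-2$ for $\mathcal{ALC}$, $\mathcal{ALCQ}$ and $\mathcal{EL}$, and exactly $2^{q-1}-1$ for $\mathcal{ALCI}$ and $\mathcal{ALCQI}$. For $\mathcal{ALCO}$, $\mathcal{ALCQO}$, $\mathcal{ALCIO}$ and $\mathcal{EL}^\sqcup$, and $q\ge3$, it is a tower of exponentials of height exactly $q$ in the size of the signature. For $\mathcal{ALCQIO}$ over arbitrary interpretations it has no computable bound, already for $q=3$.

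## 1. Introduction

### 1.1 TBox Characterisations in Context

The main theorems of Piro's thesis [12], partly published with Lutz and Wolter [8], share one form. An FO-sentence is equivalent to an $\mathcal L$-TBox iff it is invariant under global $\mathcal L$-bisimulation and respects a suitable kind of disjoint union. For $\mathcal{EL}^\sqcup$ and $\mathcal{EL}$, equi-simulation replaces bisimulation, and $\mathcal{EL}$ also requires preservation under direct products. The $\mathcal{ALC}$ case goes back to de Rijke and Sturm [13].

More is known on concept level. Rosen [14] proved van Benthem's theorem in the finite, and Otto [9] bounded the depth by $2^q-1$. Counting is treated in [10] and [1]; see [11, 2] for recent accounts.

Otto [9] also proved finite versions for global and two-way bisimulation, using Gaifman locality. The finite characterisation of $\mathcal{ALC}$- and $\mathcal{ALCI}$-TBoxes follows from these, and the method adapts to counting. In those cases our contribution is the exact depth. Jung, Papacchini, Wolter and Zakharyaschev [7] characterise Horn TBoxes in the finite by first passing to $\mathcal{ALC}$, and we follow this plan for $\mathcal{EL}$. Closest to our negative result is that of Hauke and Wałęga [6]: on finite graphs, some FO-properties are expressible in the infinitary two-variable counting logic but not in the finitary one.

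We borrow locally acyclic covers, and the upgrading of bisimulations to FO-equivalence, from [9]. Blocking comes from tableau algorithms [4]. Counters made of nested sets are used as in [5].

### 1.2 Contribution

Let $\mathcal C$ be the class $\mathsf{All}$ of all interpretations or the class $\mathsf{Fin}$ of finite ones. Call a sentence *$\mathcal L$-closed over $\mathcal C$* if it meets the conditions for $\mathcal L$ within $\mathcal C$; Definition 1.2 puts these into a uniform shape. Every $\mathcal L$-TBox is $\mathcal L$-closed.

Let $\mathrm{dp}^{\mathcal C}_{\mathcal L}(q,n)$ be the least $k$ such that every $\mathcal L$-closed sentence of quantifier rank at most $q$, with at most $n$ signature symbols, is equivalent over $\mathcal C$ to an $\mathcal L$-TBox of depth at most $k$. Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

**Theorem 1.1.** *Let $\mathcal C\in\{\mathsf{All},\mathsf{Fin}\}$, $q\ge2$ and $n\geq 1$. The characterisations behave as follows.*

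| Logic $\mathcal L$ | over $\mathsf{Fin}$ | $\mathrm{dp}^{\mathcal C}_{\mathcal L}(q,n)$ |
|---|---|---|
| $\mathcal{ALCI}$, $\mathcal{ALCQI}$ | holds | $2^{q-1}-1$ |
| $\mathcal{ALC}$, $\mathcal{ALCQ}$, $\mathcal{EL}$ | holds | $2^q-2$ |
| $\mathcal{ALCO}$, $\mathcal{ALCQO}$, $\mathcal{ALCIO}$, $\mathcal{EL}^\sqcup$ | holds | between $\exp_q(\lfloor n/2\rfloor-4)$ and $\exp_q(c_qn^2)$ |
| $\mathcal{ALCQIO}$ | fails | over $\mathsf{All}$, no computable bound in $n$ for $q=3$ |

*Here $c_q$ depends only on $q$, and the lower bound in the third row is for $q\ge3$ and $n\ge10$.*

### 1.3 Structure of the Paper

Section 2 treats the extensions of $\mathcal{ALC}$ without individuals and introduces the types on which all upper bounds rest. Section 3 adds individuals. Section 4 treats $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$. Theorems 2.1, 3.1, 3.6 and 4.1 together give Theorem 1.1.

### 1.4 Preliminaries

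Signatures are finite, and FO has equality. As in [12], individual names are unary predicates interpreted as singletons. They are present only for logics with $\mathcal O$. The *label* of an element is the set of concept and individual names it carries. It is *named* if it carries an individual name.

The *roles of $\mathcal L$* are the role names, together with their inverses if $\mathcal L$ has $\mathcal I$. If $(x,y)\in R$, then $y$ is an *$R$-neighbour* of $x$. A *path* follows edges forwards, whereas distances and balls ignore directions. The *depth* of a concept (its rank in [12]) is the nesting depth of its quantifiers. Its *grade* is the largest $\kappa$ occurring in a quantifier $\exists^{\ge\kappa}$. Both $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$ contain $\bot$.

An *$\mathcal L$-bisimulation* relates only elements with equal labels. For related $d,e$ and each role $R$ of $\mathcal L$, it matches every $R$-neighbour of either element with an $R$-neighbour of the other. With $\mathcal Q$, finite sets of neighbours must be matched injectively. It is *global* if it is total on both sides.

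We write $d\equiv^{\mathcal L}_{k,\kappa}e$ if $d$ and $e$ satisfy the same $\mathcal L$-concepts of depth $\le k$ and grade $\le\kappa$. Without $\mathcal Q$ we take $\kappa=1$. There are finitely many classes, and in extensions of $\mathcal{ALC}$ each is defined by such a concept. There, $d\equiv_{k+1,\kappa}e$ holds iff the labels agree and, for each role, the numbers of neighbours in each $\equiv_{k,\kappa}$-class *agree up to $\kappa$*, that is, are equal or both at least $\kappa$.

We write $d\le e$ if $e$ simulates $d$, and $d\le_ke$ for the $k$-round version. The latter holds iff $e$ satisfies all $\mathcal{EL}$-concepts of depth $\le k$ that $d$ satisfies. The symmetrisations are $\simeq$ and $\simeq_k$. For $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$, "$\mathcal L$-bisimilar" means $\simeq$.

**Definition 1.2.** Fix $\varphi$ and $\mathcal C$. The elements of models of $\varphi$ in $\mathcal C$ are called *good*. The sentence $\varphi$ is *$\mathcal L$-closed over $\mathcal C$* if it holds in every $\mathfrak I\in\mathcal C$ all of whose elements are $\mathcal L$-bisimilar to good ones. For $\mathcal{EL}$ we also require preservation under binary direct products in $\mathcal C$.

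**Observation 1.3.** *Being $\mathcal L$-closed is equivalent to the conditions of [12, 8], read within $\mathcal C$.*

*Proof.* Apart from products, each of those conditions asserts $\varphi$ for an interpretation whose elements are bisimilar to good ones. So closure implies them.

Conversely, let each $d\in\mathfrak I$ be bisimilar to some $e_d$ in a model $\mathfrak H_d$.

- Without $\mathcal O$, the union $\mathfrak H=\biguplus_d\mathfrak H_d$ is a model and is globally bisimilar to $\mathfrak I\uplus\mathfrak H$. Hence $\mathfrak I$ is a model.
- With $\mathcal O$ but not $\mathcal I$, the subinterpretations forward generated by the $e_d$ form a coherent family, since every copy of an individual $a$ in them is bisimilar to $a^{\mathfrak I}$.
- With $\mathcal O$ and $\mathcal I$, choose one $d$ in each connected component of $\mathfrak I$. The components of these $e_d$ contain every individual name exactly once.

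In the last two cases the respective union is a model, and it is globally bisimilar to $\mathfrak I$. It is finite if $\mathcal C=\mathsf{Fin}$. ∎

**Lemma 1.4.** *Let $\mathcal L\ne\mathcal{EL}$. Then $\varphi$ is equivalent over $\mathcal C$ to an $\mathcal L$-TBox of depth $\le k$ and grade $\le\kappa$ iff it holds in every $\mathfrak I\in\mathcal C$ whose elements are all $\equiv^{\mathcal L}_{k,\kappa}$-equivalent to good ones.*

*Proof.* Necessity is clear. For sufficiency take $\top\sqsubseteq C$, where $C$ defines the union of the classes of good elements. For $\mathcal{EL}^\sqcup$, this $C$ is a boolean combination of $\mathcal{EL}$-concepts. Each clause of its conjunctive normal form is an $\mathcal{EL}^\sqcup$-inclusion. ∎

Let $\mathfrak I\otimes\kappa$ arise by replacing each unnamed element with $\kappa$ copies, and each edge with edges between all copies of its ends.

**Lemma 1.5.** *Let $\mathcal L$ be $\mathcal{ALC}$, $\mathcal{ALCI}$ or $\mathcal{ALCO}$, and let $\mathcal{LQ}$ be its extension by counting. An $\mathcal L$-closed sentence is $\mathcal{LQ}$-closed. If it is equivalent to an $\mathcal{LQ}$-TBox of depth $\le k$, then it is equivalent to an $\mathcal L$-TBox of depth $\le k$.*

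*Proof.* The first claim is immediate. Let $\kappa$ be the grade of the TBox. Each $\mathfrak I$ is globally $\mathcal L$-bisimilar to $\mathfrak I\otimes\kappa$. There, the number of neighbours in a class is $0$, or at least $\kappa$, or exactly $1$ if the class is named. By induction on $k$, copies of $\equiv^{\mathcal L}_k$-equivalent elements are therefore $\equiv^{\mathcal{LQ}}_{k,\kappa}$-equivalent. Now apply Lemma 1.4. ∎

From now on $\varphi$ has quantifier rank at most $q$, where $q\ge2$, and

$$\rho=2^{q-1}-1,\qquad \ell=2\rho=2^q-2,\qquad m=2^q .$$

## 2. The Characterisation of $\mathcal{ALC}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$ and $\mathcal{ALCQI}$

**Theorem 2.1.** *Let $\mathcal L$ be one of these four logics, and let $\varphi$ be $\mathcal L$-closed over $\mathcal C$. Then $\varphi$ is equivalent over $\mathcal C$ to an $\mathcal L$-TBox of grade at most $q-1$. Its depth is at most $\rho$ with inverse roles and at most $\ell$ without. Both depths are optimal.*

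Throughout this section $\kappa\in\{q-1,q\}$.

### 2.1 Types

The number of classes of depth $\rho$ is a tower of height about $\rho$. The later sections need coarser types, whose number is a tower of height $q$.

An *arc* is a triple $(x,R,y)$, where $R$ is a role name or its inverse and $(x,y)\in R$. Its *reverse* is $(y,R^-,x)$. A walk is *reduced* if no arc is followed by its reverse.

The *$0$-type* of an element is its label. A *$k$-word* is a sequence $w=R_1t_1\cdots R_jt_j$ of roles and $k$-types, of length $1\le j\le2^k$. An arc *starts* $w$ if it is the first arc of a reduced walk $x_0R_1x_1\cdots R_jx_j$ in which $x_i$ has $k$-type $t_i$ for $i\geq1$. Let $n_w(x)$ be the number of arcs leaving $x$ that start $w$.

The *$(k+1)$-type* of $x$ consists of its $k$-type and the numbers $\min(n_w(x),\kappa)$ for all $k$-words $w$. We use $k$-types only for $k\le\kappa$. The word *type* alone means $(q-1)$-type.

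**Lemma 2.2.**

1. *Whether an arc starts a given $k$-word depends only on its role and the $(k+1)$-types of its ends.*
2. *The $k$-type of an element is determined by its $\equiv^{\mathcal{ALCQI}}_{2^k-1,\kappa}$-class.*
3. *Let $\lambda$ assign types to the elements of $\mathfrak J$. Suppose each $x\in\mathfrak J$ has a template: an element $y$ of some interpretation, with type $\lambda(x)$ and the label of $x$, such that for all $R,t$ the number of $R$-neighbours of $x$ assigned $t$ agrees up to $\kappa$ with the number of $R$-neighbours of $y$ of type $t$. Then $\lambda(x)$ is the type of $x$.*
4. *Over $n'$ symbols there are at most $\exp_q(cn')$ types, where $c$ depends only on $q$.*

*Proof.* Arrange the entries of a type in stages. The label is stage $0$, and the numbers for $k$-words of length $j$ form stage $2^k-1+j$.

Let $w'$ be non-empty, so that $\kappa\ge2$. An arc $(x,R,y)$ starts $Rtw'$ iff $y$ has $k$-type $t$ and $n_{w'}(y)\ge1+\epsilon$. Here $\epsilon=1$ if the reverse arc starts $w'$, and $\epsilon=0$ otherwise. By induction on length, whether an arc starts $w$ is decided by its role and by the stages of its ends that precede the stage of $w$. This gives 1.

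It also shows that stage $i+1$ of $x$ is a function of its stages $\le i$ and of the numbers, up to $\kappa$, of its $R$-neighbours with given stages $\le i$. Items 2 and 3 follow by induction on stages.

For 4, the number of $k$-types is at most $M_k$, where $M_0=2^{n'}$ and $M_{k+1}=M_k(\kappa+1)^{W_k}$ with $W_k=(2n'M_k)^{2^k+1}$. ∎

### 2.2 From Types to First Order Equivalence

Given $\mathfrak A$, let $G$ be a quotient of the free group on its edges in which no non-empty reduced word of length $\le2^{q+2}$ is trivial. Free groups are residually finite, so we can take $G$ finite if $\mathfrak A$ is finite.

The *cover* of $\mathfrak A$ has carrier $\Delta^{\mathfrak A}\times G$ and inherits the labels. For each edge $\varepsilon=(x,r,y)$ it has the $r$-edges from $(x,g)$ to $(y,g\varepsilon)$. The projection is bijective on the arcs leaving each element, so it is a global $\mathcal{ALCQI}$-bisimulation. A reduced walk spells a reduced word, so all balls of radius $2^q$ in the cover are trees.

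Given $a_1,\dots,a_\mu\in\mathfrak A$, let $\mathfrak A^*$ consist of $q+\mu$ disjoint copies of the cover. Let $a_i^*$ be a lift of $a_i$ in the $i$-th copy.

**Proposition 2.3.** *Let $\mathfrak A$ and $\mathfrak B$ realise the same types. If $\mu>0$, let $\kappa=q$ and let $a_i\in\mathfrak A$ and $b_i\in\mathfrak B$ have the same $q$-type for each $i\le\mu$. Then $(\mathfrak A^*,\bar a^*)$ and $(\mathfrak B^*,\bar b^*)$ satisfy the same formulae of quantifier rank at most $q$.*

*Proof.* We give player **II** a strategy in the $q$-round Ehrenfeucht–Fraïssé game, regarding the parameters as pebbles of round $0$. She groups the pebbles into clusters and maintains the following after round $i$.

- Each cluster spans a finite tree on either side. An isomorphism $f$ between these trees respects pebbles and $(q-i)$-types.
- Pebbles of different clusters have distance greater than $2^{q-i}$ on both sides.

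Initially each parameter forms its own cluster. Consider round $i+1$, put $k=q-i-1$, and by symmetry let **I** choose $x\in\mathfrak A^*$.

If $x$ has distance greater than $2^k$ from all pebbles, it founds a new cluster. Player **II** answers with an element of the same type in a copy without pebbles.

Otherwise $x$ lies within distance $2^k$ of a pebble $p$ and joins its cluster, whose tree we call $U$. Clusters thus stay within distance $2^q-1$ of their first pebble, where the interpretations are trees. If $x\in U$, the answer is $f(x)$.

If $x\notin U$, the shortest walk from $p$ to $x$ leaves $U$ at some node $u$, and from there it reads a $k$-word $w$. Let $c$ arcs of $U$ at $u$ start $w$, so that $n_w(u)\ge c+1$. By Lemma 2.2(1), exactly $c$ arcs of $f(U)$ at $f(u)$ start $w$.

We claim that $c+1\le\kappa$. Every branch at $u$ of the enlarged tree contains a pebble. Before the last round, a cluster has at most $\kappa$ pebbles, including the new one. In the last round it has at most $\kappa+1$, but then $k=0$, so $u=p$ carries one of them. This proves the claim.

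Hence $n_w(f(u))\ge c+1$, and some reduced walk reading $w$ leaves $f(U)$ at $f(u)$. Player **II** extends $f$ along it. On both sides the new pebble is within $2^k$ of its cluster, so it is further than $2^{k+1}-2^k=2^k$ from all other clusters.

After round $q$, different clusters have distance greater than $1$. So the pebbles define a partial isomorphism. ∎

**Corollary 2.4.** *If $\varphi$ is invariant over $\mathcal C$ under global $\mathcal{ALCQI}$-bisimulation, then its truth in $\mathfrak I\in\mathcal C$ depends only on the set of types realised. If $\varphi$ is $\mathcal{ALCQI}$-closed, then $\mathfrak I$ is a model as soon as each of its types is the type of a good element.*

*Proof.* The first claim is the case $\mu=0$. For the second, let $\mathfrak H$ be a finite disjoint union of models realising these types. Then $\mathfrak I\uplus\mathfrak H$ realises the same types as $\mathfrak H$. So it is a model, and hence so is $\mathfrak I$. ∎

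### 2.3 Unravelling with Bounded Memory

Without inverse roles, we need companions in which predecessors reveal little and which are finite if the original is.

A *root* is an element without predecessors. Suppose every element $x$ of $\mathfrak J$ is reachable from a root, in a least number $\mathrm{lev}(x)\le D$ of steps. The interpretation $\mathrm{fat}(\mathfrak J)$ consists of the *copies* $(x,w)$ with $w\in\{1,\dots,\kappa\}^{D-\mathrm{lev}(x)}$, labelled like $x$.

For each $r$-edge from $x$ to $y$, each $(x,w)$ has one $r$-edge to a copy $(y,w')$. If $\mathrm{lev}(y)=\mathrm{lev}(x)+1$, then $w'$ is $w$ without its first letter. Otherwise $w'=1\cdots1$. The projection to $\mathfrak J$ is bijective on $r$-successors, and every copy of a non-root has at least $\kappa$ predecessors.

Now take the paths in $\mathfrak I$ of length at most $m$, each labelled like its last element. Draw an $r$-edge from $p$ to each extension $prd$, omitting its first step if its length exceeds $m$. Here $\mathrm{lev}(p)=|p|$. Applying $\mathrm{fat}$ with $D=m$ gives an interpretation $\mathfrak I^\sharp$. It is globally $\mathcal{ALCQ}$-bisimilar to $\mathfrak I$, and it is finite if $\mathfrak I$ is.

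Two paths are *$k$-alike* if their final segments of length $\min(|\cdot|,k)$ have the same length and the same roles, and their corresponding elements are $\equiv^{\mathcal{ALCQ}}_{k,\kappa}$-equivalent.

**Lemma 2.5.** *For $k\le m$, copies of $k$-alike paths in $\mathfrak I^\sharp$ and $\mathfrak H^\sharp$ are $\equiv^{\mathcal{ALCQI}}_{k,\kappa}$-equivalent.*

*Proof.* We use induction on $k$. The labels agree, which settles $k=0$.

Let $k\ge1$. Extending the two paths along $r$ by $\equiv_{k-1,\kappa}$-equivalent elements gives $(k-1)$-alike paths. For each class, the numbers of such extensions agree up to $\kappa$.

As to predecessors, either both paths have length $0$ and their copies have none, or both copies have at least $\kappa$, all along the same role. In the latter case every predecessor of a copy of $p$ is a copy of $p$ without its last step, possibly prolonged at the front if $|p|=m$. Since $k-1\le m-1$, all these paths, on both sides, are $(k-1)$-alike. ∎

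For a path $p$ in $\mathfrak I$ of any length, let $\theta(p)$ be the type in $\mathfrak I^\sharp$ of a copy of its last $\min(|p|,m)$ steps. By Lemmas 2.5 and 2.2(2), this is well defined and $\rho$-alike paths have the same value. The $r$-successors of such a copy have the types $\theta(prd)$. If $p=p'rd$, all its predecessors have type $\theta(p')$.

### 2.4 TBoxes as FO-Fragment

*Proof of Theorem 2.1.* Let $\kappa=q-1$. For $\mathcal{ALCQI}$, combine Lemma 2.2(2), Corollary 2.4 and Lemma 1.4.

For $\mathcal{ALCQ}$, let every element of $\mathfrak I$ be $\equiv_{2\rho,\kappa}$-equivalent to a good one. Each type in $\mathfrak I^\sharp$ is $\theta(p)$ for a path $p$ of length at most $\rho$. Starting from a good partner of the first element of $p$, we find a $\rho$-alike path in a model $\mathfrak H$. So the type occurs in the model $\mathfrak H^\sharp$. By Corollary 2.4, $\mathfrak I^\sharp$ is a model, and hence so is $\mathfrak I$. Lemma 1.4 yields the TBox, and Lemma 1.5 covers $\mathcal{ALC}$ and $\mathcal{ALCI}$.

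For optimality, note that repeated halving expresses "there is a path of length $2^k$ from $x$ to $y$" in rank $k$. By induction, rank $k$ also expresses "a path of length $2^k-1$ starts at $x$", and likewise "ends at $x$". Quantifying over the midpoint therefore expresses

$$(\exists r)^{\ell}.\top\sqsubseteq\bot\tag{1}$$

in rank $q$. The chain with $\ell$ edges violates (1). Each of its elements is $\equiv^{\mathcal{ALCQ}}_{\ell-1,\kappa'}$-equivalent, for all $\kappa'$, to an element of a shorter chain. The same holds for $\equiv^{\mathcal{ALCQI}}_{\rho-1,\kappa'}$. By Lemma 1.4, neither depth can be lowered. ∎

## 3. The Characterisation of $\mathcal{ALCO}$, $\mathcal{ALCQO}$, $\mathcal{ALCIO}$ and $\mathcal{ALCQIO}$

A sentence can refer to an individual from anywhere, whereas a concept must first reach it. This is the source of the larger depth.

**Theorem 3.1.** *Let $\mathcal L$ be $\mathcal{ALCO}$, $\mathcal{ALCQO}$ or $\mathcal{ALCIO}$. Then $\mathrm{dp}^{\mathcal C}_{\mathcal L}(q,n)\le\exp_q(c_qn^2)$. For $q\ge3$ and $n\ge10$, it is at least $\exp_q(\lfloor n/2\rfloor-4)$.*

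From now on $\kappa=q$. We shall add at most $2n^2$ concept names to the signature. By Lemma 2.2(4), the number $M$ of types is then $\exp_q(O(n^2))$ for fixed $q$. So it suffices to bound the depth by $2^{O(n^2)}M^{O(1)}$.

### 3.1 $\mathcal{ALCO}$ and $\mathcal{ALCQO}$

**States and runs.** A path $p$ of length $0$ has the *initial state* $\sigma(p)=\theta(p)$. A path $p=p'rd$ has the *state* $\sigma(p)=(\theta(p'),r,\theta(p))$. There are at most $S=M+nM^2$ states.

A *run* on $\mathfrak J$ assigns states to its elements subject to two conditions.

1. Each $x$ is assigned $\sigma(p)$ for some *template path* $p$, in some interpretation, whose last element has the label of $x$. For each $r$ and each state, the number of $r$-successors of $x$ with that state agrees up to $\kappa$ with the number of extensions $prd$ with that state.
2. Every element is reachable, in a bounded number of steps, from an element with an initial state.

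**Lemma 3.2.** *Given a run on $\mathfrak J$, every copy of $x$ in $\mathrm{fat}(\mathfrak J)$ has type $\theta(p)$, where $p$ is the template path of $x$.*

*Proof.* Elements with initial states have no predecessors. If $x$ has state $(t',r,t)$, then all its predecessors are $r$-predecessors whose template paths have $\theta$-value $t'$. Each copy of such an $x$ has at least $\kappa$ predecessors. So Lemma 2.2(3) applies, with the element that defines $\theta(p)$ as template. ∎

**Cutting the edges into individuals.** Obtain $\mathfrak I^\circ$ from $\mathfrak I$ by deleting all edges into named elements. An $r$-edge from $x$ to $a^{\mathfrak I}$ is recorded by a new concept name $A_{r,a}$ at $x$. Individual names are now treated as concept names.

An interpretation $\mathfrak J$ of this signature is *marked* if its named elements have no predecessors, and some of them are marked so that each individual name is carried by exactly one marked element. To obtain $\mathfrak J^\bullet$, delete the unmarked named elements. Then replace each $A_{r,a}$ by an $r$-edge to the marked element carrying $a$. Thus $\mathfrak I^{\circ\bullet}=\mathfrak I$.

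Suppose a surjection between marked interpretations preserves labels, is bijective on the $r$-successors of each element, and restricts to a bijection between the marked elements. Then it induces a global $\mathcal{ALCQO}$-bisimulation between their $\bullet$-versions.

In particular, let $\hat{\mathfrak I}$ be $(\mathfrak I^\circ)^\sharp$ with one copy of each named element marked. Then $\hat{\mathfrak I}^\bullet$ is globally $\mathcal{ALCQO}$-bisimilar to $\mathfrak I$.

**Lemma 3.3.** *Let $\varphi$ be $\mathcal{ALCQO}$-closed over $\mathcal C$. For marked $\mathfrak J\in\mathcal C$, the truth of $\varphi$ in $\mathfrak J^\bullet$ depends only on the set of types in $\mathfrak J$ and the $q$-types of its marked elements.*

*Proof.* Mark in $\mathfrak J^*$ the chosen lifts of the marked elements. The projection is a surjection as above, so $\mathfrak J^{*\bullet}$ and $\mathfrak J^\bullet$ agree on $\varphi$. The operation $\bullet$ is definable without quantifiers from the marked elements. Now apply Proposition 2.3. ∎

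*Proof of the upper bound for $\mathcal{ALCQO}$ and $\mathcal{ALCO}$.* Put $t=m+S+2$ and $N=(n+2)t$. Let every element of $\mathfrak I\in\mathcal C$ be $\equiv^{\mathcal{ALCQO}}_{N,\kappa}$-equivalent to a good one. By Lemmas 1.4 and 1.5, it suffices to show $\mathfrak I\models\varphi$ for $\mathcal{ALCQO}$-closed $\varphi$.

*Blocking.* Fix $d\in\mathfrak I$ and consider the tree of paths from $d$ in $\mathfrak I^\circ$. The set of states occurring at lengths in $[m,j]$ grows with $j$. So for some $j\in[m,m+S]$, every path of length $j+1$ has the state of a path of length in $[m,j]$, its *blocker*.

Let $\mathfrak K_d$ be the tree cut at length $j+1$, where each path of that length receives the successors of its blocker. Then $\sigma$ is a run on $\mathfrak K_d$. Put $\mathfrak F_d=\mathrm{fat}(\mathfrak K_d)$ with $D=j+1$. By Lemma 3.2, its types are the $\theta(p)$ with $p\in\mathfrak K_d$.

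The added edges end at lengths greater than $m$. So the ball of radius $m-1$ around a root of $\mathfrak F_d$ is isomorphic to the ball around a copy of the trivial path $d$ in $\hat{\mathfrak I}$; the two differ only in a fixed tail of the words $w$. By Lemma 2.2(2), these roots have the same $q$-type.

Let $\mathfrak F=\biguplus_d\mathfrak F_d$, with one root of $\mathfrak F_d$ marked for each named $d$. Then $\mathfrak F\in\mathcal C$, and it has the same types and marked $q$-types as $\hat{\mathfrak I}$. By Lemma 3.3, $\mathfrak F^\bullet$ and $\mathfrak I$ agree on $\varphi$. By closure, it remains to show that every element of $\mathfrak F^\bullet$ is bisimilar to a good one.

*Moving the marks.* Fix $d$ and an $\equiv_{N,\kappa}$-equivalent element of a model $\mathfrak H$. Let $Y$ be the least set that contains $d$ and contains $a^{\mathfrak I}$ whenever some $A_{r,a}$ occurs in a $\mathfrak K_b$ with $b\in Y$.

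Each $b\in Y$ is reachable from $d$ in $\mathfrak I$ in at most $nt$ steps. So it has an $\equiv_{2t,\kappa}$-equivalent partner $b'\in\mathfrak H$, which carries the same names. A concept over the cut signature translates back with one extra level of depth. Hence $b\equiv_{2t-1,\kappa}b'$ holds between $\mathfrak I^\circ$ and $\mathfrak H^\circ$.

It follows that every path in $\mathfrak K_b$ is $m$-alike to a path from $b'$. Thus all types of $\mathfrak F_b$ occur in $\hat{\mathfrak H}$. By Lemma 2.5, the roots of $\mathfrak F_b$ also have the $q$-type of the copies of the trivial path $b'$.

Form $\mathfrak H'=\hat{\mathfrak H}\uplus\biguplus_{b\in Y}\mathfrak F_b$. For each named $b\in Y$, move the mark from the copy of $b'$ to the marked root of $\mathfrak F_b$. By Lemma 3.3, $\mathfrak H'^\bullet$ is a model. By the choice of $Y$, the remaining elements of the $\mathfrak F_b$ with $b\in Y$ form the same successor-closed subinterpretation in $\mathfrak H'^\bullet$ and in $\mathfrak F^\bullet$. So they are bisimilar to good elements, and $d$ was arbitrary. ∎

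### 3.2 $\mathcal{ALCIO}$

With inverse roles, moving a mark would change bisimulation types. We cut along spheres instead.

Let $\varphi$ be $\mathcal{ALCIO}$-closed. The *diagram* of $\mathfrak I$ is its restriction to the named elements. Let $\mathfrak I^-$ be its restriction to the unnamed elements, with new concept names $A_{R,a}$ recording the arcs to individuals. In this subsection, the *type* of an unnamed element is the type of its copies in $\mathfrak I^-\otimes\kappa$. By Lemma 2.2(2) and the proof of Lemma 1.5, it is determined by the $\equiv^{\mathcal{ALCIO}}_m$-class of the element.

**Lemma 3.4.** *The truth of $\varphi$ in $\mathfrak I\in\mathcal C$ depends only on the diagram and the set of types of $\mathfrak I$.*

*Proof.* Fix a diagram $\mathfrak D$. For $\mathfrak J$ in the new signature, let $\mathfrak J^{\mathfrak D}$ be $\mathfrak J\uplus\mathfrak D$ with each $A_{R,a}$ turned back into arcs.

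Split each quantifier of $\varphi$ into a quantifier over $\mathfrak J$ and a finite case distinction over $\mathfrak D$. This gives a sentence of rank at most $q$ that holds in $\mathfrak J$ iff $\mathfrak J^{\mathfrak D}\models\varphi$. It is invariant under global $\mathcal{ALCI}$-bisimulation, since such a bisimulation extends by the identity on $\mathfrak D$. Apply Corollary 2.4 to $\mathfrak I^-\otimes\kappa$. If $\mathfrak I^-$ is empty, then $\mathfrak I$ is its own diagram. ∎

The *kind* of an arc between unnamed elements consists of its role and the types of its ends. There are at most $T=2nM^2$ kinds. A set $X\subseteq\Delta^{\mathfrak I}$ is *separable* if every arc $(x,R,y)$ leaving $X$ joins unnamed elements and has the kind of some arc $(x',R,y')$ inside $X$.

For such $X$, let $\mathfrak I[X]$ be the restriction to $X$ in which each leaving arc is redirected to $(x,R,y')$. Every element keeps its arcs to individuals. Every unnamed element also keeps, for each role, the set of types of its unnamed neighbours. For $y'$ this holds because $x$ has the type of $x'$. By Lemma 2.2(3), all unnamed elements keep their types.

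**Lemma 3.5.** *Suppose no named element has distance in $(u,u+T+2]$ from $d$. Then some ball around $d$ with radius in $[u+1,u+T+1]$ is separable, and some such ball has a separable complement.*

*Proof.* The set of kinds inside the ball of radius $j$ grows with $j$. So it is the same for $j$ and $j+1$, for some $j$ in the stated range. Arcs leaving the smaller ball lie in the larger one, and their ends are unnamed. For complements, compare the radii $j$ and $j-1$ in the same way. ∎

*Proof of the upper bound for $\mathcal{ALCIO}$.* Put $N=3\cdot5^{n^2}(T+2)+m$, and let every element of $\mathfrak I\in\mathcal C$ be $\equiv_N$-equivalent to a good one.

There are at most $n^2$ pairs of named elements. So for some $\delta=5^i(T+2)$ with $0\le i\le n^2$, no such pair has distance in $(\delta,5\delta]$. Having distance at most $\delta$ is then an equivalence relation on the named elements.

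For one representative $c$ of each class, choose a separable ball $X_c$ around $c$ with radius in $(2\delta,3\delta)$. Any $d$ outside these balls is further than $\delta$ from all named elements. Choose a separable ball $X_d$ around it with radius below $\delta$.

The disjoint union $\mathfrak I'$ of all $\mathfrak I[X_c]$ and $\mathfrak I[X_d]$ lies in $\mathcal C$ and has the diagram and the types of $\mathfrak I$. We show that each summand is also a disjoint summand of a model. Closure then gives $\mathfrak I'\models\varphi$, Lemma 3.4 gives $\mathfrak I\models\varphi$, and Lemma 1.4 applies.

For $X_d$, take a partner of $d$ in a model $\mathfrak H$. All types of $X_d$ occur in $\mathfrak H$, so $\mathfrak H\uplus\mathfrak I[X_d]$ is a model.

For $X_c$, take a partner $e$ of $c$ in a model $\mathfrak H$. For each $j\le3\delta$, the balls of radius $j$ around $c$ and $e$ meet the same $\equiv_m$-classes. So they have the same types and the same part of the diagram. In particular, no named element of $\mathfrak H$ has distance in $(\delta,3\delta]$ from $e$.

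Choose a ball around $e$ with radius in $(\delta,2\delta)$ and a separable complement $Z$. The types of this ball occur in $X_c$, and those of $X_c$ occur in $\mathfrak H$. Thus $\mathfrak I[X_c]\uplus\mathfrak H[Z]$ has the diagram and the types of $\mathfrak H$, and is a model. ∎

### 3.3 The Lower Bound

Let $q\ge3$ and $\nu=\lfloor n/2\rfloor-2\ge3$. Take $\nu$ pairs of concept names and two role names $r,s$. The concepts of *level $0$* are the $2^\nu$ conjunctions that pick one name from each pair.

Split the concepts of level $k$ into pairs. The concepts of *level $k+1$* are the $\sqcap_{D\in X}\exists s.D$, where $X$ picks one concept from each pair. By induction, level $k$ has at least $4\exp_{k+1}(\nu-2)$ members. Also by induction, the root of the tree described by such a concept satisfies no other concept of that level. Its other nodes satisfy no concept of that level, since their height is too small.

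List level $q-1$ as $E_0,\dots,E_\Lambda$, with corresponding sets $X_0,\dots,X_\Lambda$. Then $\Lambda/2\ge\exp_q(\lfloor n/2\rfloor-4)$. Consider the inclusions

$$E_i\sqcap\exists r.\exists s.D\sqsubseteq\bot\qquad(i<\Lambda,\ D\text{ of level }q-2,\ D\notin X_{i+1}).\tag{2}$$

They have quantifier rank $q$ if we write the second conjunct as $\exists y\,(\exists z\,(r(x,z)\wedge s(z,y))\wedge D(y))$.

Under (2), if an $r$-successor of an element of $E_i$ satisfies $E_j$, where $i<\Lambda$, then $X_j\subseteq X_{i+1}$ and so $j=i+1$.

Let $\mathfrak K$ consist of the trees of $E_0,\dots,E_\Lambda$, with roots $x_0,\dots,x_\Lambda$ and an $r$-edge from each $x_i$ to $x_{i+1}$. It satisfies (2).

*Proof of the lower bound in Theorem 3.1.* Let $\psi$ be the conjunction of (2) and

$$\top\sqsubseteq\forall r.\textstyle\bigsqcup_jE_j,\qquad E_i\sqsubseteq\exists r.\top\ \ (i<\Lambda),\qquad E_\Lambda\sqsubseteq a,$$

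$$\exists x\,E_0(x)\to\exists x\,(a(x)\wedge B(x)).$$

The first of these can be written $\forall x\,(\exists y\,r(y,x)\to\bigvee_jE_j(x))$. So $\psi$ has rank $q$, and it has at most $n$ symbols.

Under the inclusions, each element of $E_0$ starts an $r$-path of length $\Lambda$, and all such paths end in $a$. So the last conjunct can be replaced by $E_0\sqsubseteq(\forall r)^\Lambda.B$. Hence $\psi$ is equivalent to an $\mathcal{ALCO}$-TBox and is closed for all three logics.

With $a$ at $x_\Lambda$ and $B$ empty, $\mathfrak K$ violates $\psi$. It becomes a model if we put $x_\Lambda$ into $B$, and also if we instead delete the tree of $E_0$. If $2k<\Lambda$, every ball of radius $k$ is unaffected by one of these two changes. By Lemma 1.4, no TBox of depth $k$ is equivalent to $\psi$, even over $\mathsf{Fin}$. ∎

### 3.4 $\mathcal{ALCQIO}$

**Theorem 3.6.** *Some sentence of quantifier rank $3$ is $\mathcal{ALCQIO}$-closed over $\mathsf{Fin}$ but is not equivalent over $\mathsf{Fin}$ to any $\mathcal{ALCQIO}$-TBox. Moreover, $\mathrm{dp}^{\mathsf{All}}_{\mathcal{ALCQIO}}(3,n)$ has no computable upper bound.*

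The latter function is finite by [12, Theorem 4.4.34]. We use Berger's theorem [3]: it is undecidable whether a finite set of Wang tiles tiles the plane, and some such set tiles the plane but has no doubly periodic tiling.

For a tile set $W$, let $\varphi_W$ state the following about two role names $h,v$ and an individual name $a$.

- The roles $h$ and $v$ are partial injections with the same domain, and $h\circ v=v\circ h$.
- Every element without predecessors is $a$.
- Every element carries exactly one tile. Tiles match horizontally along $h$ and vertically along $v$.

This has quantifier rank $3$. Every tiling of the triangle $\nabla_N=\{(i,j)\in\mathbb N^2\mid i+j\le N\}$ is a model, with $a$ at the origin. By König's lemma, $W$ tiles the plane iff it tiles all $\nabla_N$.

In a model, whether a word in $h,v$ is defined at $x$ depends only on its length, since letters commute and the last letter applied can be exchanged. Call the supremum of these lengths the *height* of $x$. An element of height at least $N$ yields a tiling of $\nabla_N$.

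**Lemma 3.7.** *If the heights are bounded in each model of $\varphi_W$ in $\mathcal C$, then $\varphi_W$ is $\mathcal{ALCQIO}$-closed over $\mathcal C$.*

*Proof.* Passing to a predecessor raises the height by one. So in these models every element is connected to $a$.

Let all elements of $\mathfrak I\in\mathcal C$ be bisimilar to good ones. Then $\mathfrak I$ is connected too, and its roles are partial injections. Some bisimulation links $a^{\mathfrak I}$ with $a^{\mathfrak H}$ for a model $\mathfrak H$. By connectedness it is global.

Suppose it relates $x$ to both $y$ and $y'$. A walk from $x$ to $a^{\mathfrak I}$ is matched by walks from $y$ and from $y'$ to $a^{\mathfrak H}$ with the same roles. Reading these backwards gives $y=y'$. By symmetry, the bisimulation is an isomorphism. ∎

**Lemma 3.8.** *There is a computable function $f$ with the following property. If $\varphi_W$ has $n$ symbols and is equivalent over $\mathsf{Fin}$ to an $\mathcal{ALCQIO}$-TBox of depth $\le k$, then $W$ does not tile $\nabla_{f(k,n)+2}$.*

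*Proof.* Let $f(k,n)$ be a computable bound on the number of $\equiv^{\mathcal{ALCQIO}}_{k+1,1}$-classes. Where roles are partial injections, higher grades make no further distinctions.

In a tiling of $\nabla_{f(k,n)+2}$, two distinct elements $x,y$ of the bottom row, both of height at least $2$, lie in the same class. Exchange their $h$-successors. By induction on $j\le k$, every element keeps its class of depth $j$. So the TBox still holds.

However, going along $h$ and then $v$ from $x$ now leads to the old $v(h(y))$. Going along $v$ and then $h$ still leads to the old $v(h(x))$. So $\varphi_W$ fails, a contradiction. ∎

*Proof of Theorem 3.6.* Let $W$ tile the plane, but not doubly periodically. In a finite model, $h$ and $v$ act as commuting permutations on the elements of infinite height. Any such element would give a doubly periodic tiling, so there are none. By Lemma 3.7, $\varphi_W$ is closed over $\mathsf{Fin}$. By Lemma 3.8, it is equivalent to no TBox.

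Now suppose a computable function $g$ bounds $\mathrm{dp}^{\mathsf{All}}_{\mathcal{ALCQIO}}(3,n)$. If a tile set $W$ does not tile the plane, Lemma 3.7 makes $\varphi_W$ closed over $\mathsf{All}$. By Lemma 3.8, $W$ then does not tile $\nabla_{f(g(n),n)+2}$. So testing this one triangle would decide whether $W$ tiles the plane. ∎

## 4. The Characterisation of $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$

**Theorem 4.1.** *We have $\mathrm{dp}^{\mathcal C}_{\mathcal{EL}}(q,n)=2^q-2$. The bounds of Theorem 3.1 hold for $\mathcal{EL}^\sqcup$.*

Let $\varphi$ be $\mathcal{EL}^\sqcup$-closed. Then it is $\mathcal{ALC}$-closed. By Theorem 2.1, it is equivalent over $\mathcal C$ to $\top\sqsubseteq C$ for an $\mathcal{ALC}$-concept $C$ of depth at most $\ell$.

Closure over $\mathsf{All}$ implies closure over $\mathsf{Fin}$. By the finite model property, $\mathcal{ALC}$-TBoxes that agree on $\mathsf{Fin}$ agree everywhere. So for the upper bounds we may assume $\mathcal C=\mathsf{Fin}$.

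### 4.1 Adding a Root

Let $\mathfrak H^+$ extend a finite model $\mathfrak H$ by one element $v$ without predecessors. Then $\mathfrak H^+$ is a model iff $v$ satisfies $C$. We say that $k$ has the *root property* if every such $\mathfrak H^+$ with $v\simeq_ke$ for some $e\in\mathfrak H$ is a model.

**Lemma 4.2.** *If $k$ has the root property, then every finite $\mathfrak I$ whose elements are all $\simeq_k$-equivalent to good ones is a model.*

*Proof.* For each $d\in\mathfrak I$ and each $i$, we find a good element $v_i(d)\simeq_kd$ with $v_i(d)\equiv^{\mathcal{ALC}}_id$. The hypothesis gives $v_0(d)$.

For the step, take the disjoint union of models containing $v_0(d)$ and all $v_i(d')$. Add a root $v_{i+1}(d)$ with the label of $d$ and an $r$-edge to $v_i(d')$ for each $r$-successor $d'$ of $d$. Then $v_{i+1}(d)\equiv^{\mathcal{ALC}}_{i+1}d$ and $v_{i+1}(d)\simeq_kd\simeq_kv_0(d)$. By the root property, this element is good.

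Taking $i=\ell$ shows that $d$ satisfies $C$. ∎

### 4.2 $\mathcal{EL}$-TBoxes

**Lemma 4.3.** *If $\varphi$ is also preserved under products, then $\ell$ has the root property.*

*Proof.* Let $v\simeq_\ell e$. The direct power $\mathfrak P=\mathfrak H^{|\Delta^{\mathfrak H}|}$ is a model. A tuple is a greatest lower bound of its entries, for $\le$ and for each $\le_k$. So a constant tuple is equisimilar to its entry. Any two tuples $x,y$ have a meet $x\wedge y$ in $\mathfrak P$ for all these orders, namely a tuple listing the entries of both.

Form $\mathfrak P^+$ by attaching $v$ to the constant tuples of its successors, and identify $e$ with its constant tuple. Let $\mathfrak U$ have the elements and labels of $\mathfrak P^+$. It has an $r$-edge from $x$ to $x'$ iff $x'\in\mathfrak P$ and $x'\le x_1$ for some $r$-successor $x_1$ of $x$ in $\mathfrak P^+$. All comparisons below refer to $\mathfrak P^+$.

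The identity is a simulation from $\mathfrak P^+$ to $\mathfrak U$, and $\le$ is a simulation back. So each element keeps its $\simeq$-class. By closure, $\mathfrak U$ without $v$ is a model.

We show by induction on $k$ that $x\simeq_ky$ implies $x\equiv^{\mathcal{ALC}}_ky$ in $\mathfrak U$. The labels agree. For $k\geq1$, let $x'$ be an $r$-successor of $x$ in $\mathfrak U$, with $x_1$ as above. Some $r$-successor $y_1$ of $y$ in $\mathfrak P^+$ satisfies $x_1\le_{k-1}y_1$. Then $x'\wedge y_1$ is an $r$-successor of $y$ in $\mathfrak U$, and $x'\wedge y_1\simeq_{k-1}x'$. The other direction is symmetric.

Hence $v$ satisfies $C$ in $\mathfrak U$, as $e$ does. So $\mathfrak U$ is a model, and by closure so is $\mathfrak H^+$. ∎

*Proof of Theorem 4.1 for $\mathcal{EL}$.* Let $\mathcal T$ contain, up to equivalence, all $\mathcal{EL}$-inclusions of depth $\le\ell$ that hold in the finite models of $\varphi$. Let $d$ be an element of a finite model $\mathfrak I$ of $\mathcal T$. Let $X$ be the conjunction of the $\mathcal{EL}$-concepts of depth $\le\ell$ that $d$ satisfies.

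For each concept $D$ of that depth which $d$ fails, including $\bot$, some good element satisfies $X$ but not $D$. The product of these elements is good and $\simeq_\ell$-equivalent to $d$. By Lemmas 4.2 and 4.3, $\mathfrak I\models\varphi$. So $\mathcal T$ is equivalent to $\varphi$.

The depth is optimal because (1) is an $\mathcal{EL}$-inclusion. ∎

### 4.3 $\mathcal{EL}^\sqcup$-TBoxes

Without products there are no meets. Instead we use blocking to turn a long bounded equi-simulation into a full one. The choice of maximal successors below follows [12, Lemma 6.2.2].

**Lemma 4.4.** *The number $N=\ell+S^3+1$ has the root property.*

*Proof.* Let $v\simeq_Ne$. Give each path in $\mathfrak H$ the state of its lifts to $\mathfrak H\otimes\kappa$; by Lemma 2.5, all lifts have the same state. A path of positive length from $v$ receives the state of the path obtained by omitting $v$.

*A tree of triples.* A node at depth $i$ is a triple $(p_0,p_1,p_2)$ of paths of length $i$ in $\mathfrak H^+$. Their last elements $z,x,y$ satisfy $z\le_{N-i}x\simeq_{N-i}y$. The root is $\alpha_0=(v,v,e)$.

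Let $i<N$ and $c\in\{0,1,2\}$, and let $p_crw$ be an extension of $p_c$. Among the $r$-successors of $x$ that lie above $w$ in $\le_{N-i-1}$, choose a maximal one $x^*$. There are $r$-successors $y^*$ of $y$ and $x^{**}$ of $x$ with

$$x^*\le_{N-i-1}y^*\le_{N-i-1}x^{**}.$$

By maximality, $x^*\simeq_{N-i-1}y^*$. We add $(p_crw,\,p_1rx^*,\,p_2ry^*)$ as the child belonging to $(c,r,w)$.

Let $\mathfrak J$ have an element $(\alpha,c)$ for each node $\alpha$ and each $c$, with the label and state of $p_c$. If $\beta$ is the child of $\alpha$ belonging to $(c,r,w)$, draw the $r$-edges

$$(\alpha,c)\to(\beta,0),\qquad(\alpha,1)\to(\beta,1),\qquad(\alpha,2)\to(\beta,2).$$

The paths of the successors of $(\alpha,c)$ are then exactly the one-step extensions of $p_c$.

*Blocking.* For some $j\in[\ell,\ell+S^3]$, every triple of states at depth $j+1$ also occurs at a depth in $[\ell,j]$. Cut the tree at depth $j+1$. For a node $\alpha$ of that depth with blocker $\alpha'$, give each $(\alpha,c)$ the successors of $(\alpha',c)$. Now $\mathfrak J$ is finite.

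Put $v'=(\alpha_0,1)$ and $e'=(\alpha_0,2)$. Since $j\ge\ell$, we have $v'\equiv^{\mathcal{ALC}}_\ell v$. The pairs $((\alpha,c),(\alpha,c'))$ with $c'\in\{1,2\}$ form a simulation, so $v'\simeq e'$.

Let $u$ be $e'$ or a successor of $v'$. It has an initial state. Let $\mathfrak J_u$ be the subinterpretation forward generated by $u$. The states form a run on $\mathfrak J_u\otimes\kappa$ with template paths in $\mathfrak H\otimes\kappa$, since all relevant numbers are $0$ or at least $\kappa$.

By Lemma 3.2, all types of $\mathrm{fat}(\mathfrak J_u\otimes\kappa)$ occur in the model $(\mathfrak H\otimes\kappa)^\sharp$. By Corollary 2.4 and bisimulation invariance, $\mathfrak J_u$ is a model.

So every element of $\mathfrak J_{v'}$, including $v'\simeq e'$, is equisimilar to a good one. By closure, $v'$ satisfies $C$, and hence so does $v$. ∎

*Proof of Theorem 4.1 for $\mathcal{EL}^\sqcup$.* The upper bound follows from Lemmas 4.4, 4.2 and 1.4.

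For the lower bound we use the notation of Section 3.3. Let $\chi$ be the conjunction of (2) and

$$\top\sqsubseteq F\sqcup\exists r.\top,\quad\exists r.F\sqsubseteq F,\quad F\sqsubseteq\textstyle\bigsqcup_jE_j,\quad E_\Lambda\sqcap\exists r.\top\sqsubseteq\bot,\quad F\sqsubseteq\forall r.F .$$

It has rank $q$ and at most $n$ symbols. In its models, the index $j$ increases along $r$-paths from $F$, so such paths have length at most $\Lambda$. The first two inclusions give every element outside $F$ an infinite $r$-path. Hence the last inclusion can be replaced by $F\sqcap(\exists r)^{\Lambda+1}.\top\sqsubseteq\bot$. So $\chi$ is equivalent to an $\mathcal{EL}^\sqcup$-TBox.

In $\mathfrak K$, put $F=\{x_0,\dots,x_\Lambda\}$. Add an element $z$ with empty label, and an $r$-edge to $z$ from every element outside $F$, including $z$. This is a model of $\chi$.

One more $r$-edge, from $x_0$ to $z$, violates $\chi$. Since $z\le_{\Lambda-1}x_1$ and $x_0$ has no predecessors, this edge changes the $\simeq_\Lambda$-class of no element. By Lemma 1.4, every equivalent $\mathcal{EL}^\sqcup$-TBox has depth greater than $\Lambda$. ∎

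## 5. Conclusion

### 5.1 Summary

All the TBox characterisations of [12] hold over finite interpretations, except the one for $\mathcal{ALCQIO}$. That is also the only one without a computable bound on the depth. Among the others, the quantifier rank alone bounds the depth unless the logic has individuals or is $\mathcal{EL}^\sqcup$. In those cases the depth is a tower of height $q$ in the size of the signature, for each $q\ge3$.

### 5.2 Future Work

We have determined the height of this tower, but its top entry only up to the gap between linear and quadratic. For $q=2$ we have proved only the upper bound in that row. Transitive roles and RBoxes, the first question left open in [12], are not covered here, since our covers do not preserve transitivity.
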